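\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\Car}{\mathcal{C}}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the sharp bound for the $a$-number of a
hyperelliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chidambaram recently proved that a hyperelliptic curve of genus $g=pm+r$,
$0\le r<p$, in odd characteristic $p=2n+1$ has $a$-number at most
$nm+\min\{n,r\}$, with equality for suitable curves in infinitely many
genera. His argument rests on Raynaud's perfect alternating pairing on the
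bundle of locally exact differentials. We deduce the theorem, together with
its rank bound and its sharpness assertions, from one elementary lemma on
derivatives of polynomials and the pigeonhole principle. The same lemma
gives his bound for tame cyclic covers of the projective line.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field $k$ of odd characteristic $p=2n+1$, and
consider a smooth projective curve $X$ over $k$ of genus $g$. By a theorem
of Oda \cite[Corollary~5.11]{Oda69}, the $a$-number $a(X)$ of its Jacobian
equals the $k$-dimension of the space of regular differentials killed by
the Cartier operator $\Car$. We write $\rho(X)$ for the dimension of the
span of these differentials over the field $k(X)^p$. In \cite{Chi26},
$\rho(X)$ is introduced as the rank of the saturated subsheaf generated by
the global sections of the bundle of locally exact differentials. That is
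the same number, since the span above is the generic fiber of this subsheaf.

A hyperelliptic curve cannot have $a(X)$ close to $g$ unless $g$ is small.
Ekedahl \cite{Eke87} showed that $a(X)=g$ forces $g\le n$. Elkin
\cite{Elk11}, improving on Re \cite{Re01}, proved $g-a(X)>2g/p-2$, and Frei
\cite{Fre17} showed that $a(X)=g-1$ forces $g<p$. For $p=3$,
Garton--Thunder--Weir \cite{GTW24} obtained $a(X)\le\lceil g/3\rceil$.
Chidambaram then found a sharp bound in every odd characteristic.

\begin{theorem}[{\cite[Theorem~1.1]{Chi26}}]\label{thm:main}
Every hyperelliptic curve $X$ over $k$ of genus $g=pm+r\ge2$, where
$0\le r<p$, satisfies
\[
 \rho(X)\le n\qquad\text{and}\qquad a(X)\le nm+\min\{n,r\}.
\]
In each genus $g\ge p$, some hyperelliptic curve defined over $\F_p$ has
$\rho(X)=n$. In infinitely many genera, some such curve gives equality in
both bounds.
\end{theorem}

The proof in \cite{Chi26} takes Raynaud's pairing \cite[\S4.1]{Ray82} and
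uses its equivariance under the hyperelliptic involution to show that the
Cartier kernel spans an isotropic subbundle. Perfectness of the pairing
bounds the rank of this subbundle. A linear disjointness argument transfers
the rank to a space of polynomial vectors over $k(x)$, and projection along
a nonzero minor turns it into a bound for $a(X)$.

We give a proof that needs none of these steps. Write $X$ as $y^2=f(x)$,
and record only the \emph{degrees modulo $p$} of the polynomials $Q$ for
which $Q\,dx/y$ is regular and killed by $\Car$. A few lines of
differentiation show that no two of these degrees add up to $\deg f-2$
modulo $p$. So fewer than half of the residue classes occur, and both
bounds follow.

The idea of integrating one differential and multiplying by another is
Raynaud's, and its relevance to this problem is Chidambaram's discovery;
Remark~\ref{rem:pairing} gives the precise connection. What is new here is
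the direct polynomial argument of Lemma~\ref{lem:key}, and the observation
that the leading term of the product already suffices, so that no bilinear
form has to be constructed or shown to be nondegenerate. Orders at a single
point, taken modulo $p$, were used earlier by St\"ohr--Viana \cite{SV89} to
bound the rank of $\Car$.

The method extends to a connected cyclic cover $X\to\bbP^1$ of degree
$N\ge2$ with $p\nmid N$. Choose a faithful character $\chi$ of the Galois
group. For $0<i<N$, denote by $D_i$ the space of regular differentials of
character $\chi^i$ and by $d_i$ its dimension, and define $0<\sigma(i)<N$
by $p\sigma(i)\equiv i\pmod N$. Following \cite{Chi26}, set
\[
 e_i=d_i-\min\{2\lfloor d_i/p\rfloor,d_{\sigma(i)}\},\qquad
 \beta_p(d,s)=s\lfloor d/p\rfloor+\min\{s,\,d-p\lfloor d/p\rfloor\}.
\]

\begin{theorem}[{\cite[Theorem~1.6]{Chi26}}]\label{thm:cyclic}
For every such cover,
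\[
 a(X)\le\max\sum_{i=1}^{N-1}\min\{\beta_p(d_i,s_i),e_i\},
\]
the maximum being over nonnegative integers $s_1,\ldots,s_{N-1}$ with
$s_i+s_{N-i}\le p-1$ for all $i$.
\end{theorem}

Section~\ref{sec:exact} contains the polynomial lemma, and
Section~\ref{sec:hyperelliptic} completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:cyclic}, which is not needed for
that proof, treats Theorem~\ref{thm:cyclic}. As in \cite{Chi26}, the terms
$e_i$ there are supplied by a result of Elkin.

\subsection*{Notation and conventions}
An affine equation stands for its smooth projective model. We write
$k[x]_{<d}$ for the polynomials of degree less than $d$, including $0$, and
$A^{(j)}$ for the ordinary $j$-th derivative of $A\in k[x]$. Congruences
are modulo $p$ unless another modulus is given. We use only the defining
properties of the Cartier operator \cite{Car57}: it is additive,
$\Car(u^p\omega)=u\,\Car(\omega)$, and, for a separating function $x$, the
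differential $\Car(x^jdx)$ equals $x^{(j+1)/p-1}dx$ if $j\equiv-1$ and is
zero otherwise.

\section{Degrees of exact polynomials}\label{sec:exact}

Call $A\in k[x]$ \emph{exact} if none of its exponents is congruent to
$-1$. Looking at monomials, we see that this is equivalent to
$A^{(p-1)}=0$, and also to $\Car(A\,dx)=0$. A nonzero exact polynomial $A$
can be integrated term by term, giving a primitive of degree $\deg A+1$.

\begin{lemma}\label{lem:key}
Let $f\in k[x]$ be squarefree of degree $D$. Let $A,B$ be nonzero exact
polynomials such that $f^{p-1}$ divides $AB$ and $\deg AB+1<pD$. Then
$\deg A+\deg B\not\equiv-2$.
\end{lemma}

\begin{proof}
Take $U$ with $U'=A$ and $\deg U=\deg A+1$, and put $T=(UB)^{(p-1)}$. Let
$\alpha$ be a root of $f$. Since $B^{(p-1)}=0$, we also have
\[
 T=\bigl((U-U(\alpha))\,B\bigr)^{(p-1)}.
\]
The order of $U-U(\alpha)$ at $\alpha$ is either a positive multiple of
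$p$ or equal to $\ord_\alpha A+1$. As $\ord_\alpha AB\ge p-1$, in both
cases $(x-\alpha)^p$ divides $(U-U(\alpha))B$. It therefore divides $T$,
because $(x-\alpha)^p$ has derivative zero. Hence $f^p$ divides $T$. But
$\deg T\le\deg UB<pD$, so $T=0$. Thus $UB$ is exact, and its degree
$\deg A+\deg B+1$ is not congruent to $-1$.
\end{proof}

\begin{lemma}\label{lem:count}
If the degrees of the nonzero elements of a subspace
$W\subseteq k[x]_{<d}$ lie in at most $s$ residue classes, then
$\dim_kW\le\beta_p(d,s)$.
\end{lemma}

\begin{proof}
The dimension of $W$ is the number of degrees that occur in it. If
$d=pq+t$ with $0\le t<p$, then $t$ residue classes have $q+1$ members in
$\{0,\ldots,d-1\}$ and the others have $q$. So at most $sq+\min\{s,t\}$
degrees occur.
\end{proof}

\section{The Cartier kernel of a hyperelliptic curve}
\label{sec:hyperelliptic}

Let $X$ be given by $y^2=f(x)$, with $f$ squarefree of degree $D=2g+1$ or
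$D=2g+2$. Its regular differentials are $Q\,dx/y$ with $Q\in k[x]_{<g}$.
We have $Q\,dx/y=y^{-p}Qf^n\,dx$, so, as is well known \cite{Yui78}, the
Cartier kernel consists of the differentials $Q\,dx/y$ with $Q$ in
\[
 W=\{Q\in k[x]_{<g}:Qf^n\text{ is exact}\}.
\]
Thus $a(X)=\dim_kW$, and $\rho(X)$ is the dimension of the $k(X)^p$-span
of $W$ in $k(X)$. Put
\[
 S=\{\deg Q\bmod p:0\ne Q\in W\}\subseteq\Z/p\Z.
\]

\subsection{Residue classes of degrees}

\begin{prop}\label{prop:half}
The set $S$ has at most $n$ elements.
\end{prop}

\begin{proof}
Let $Q_1,Q_2\in W$ be nonzero, possibly equal. Lemma~\ref{lem:key} applies
to $A=Q_1f^n$ and $B=Q_2f^n$, since
$\deg AB+1\le2g-1+(p-1)D<pD$. It gives
\[
 \deg Q_1+\deg Q_2\not\equiv D-2.
\]
So the bijection $c\mapsto D-2-c$ of $\Z/p\Z$ carries $S$ into its
complement, and $2|S|\le p=2n+1$.
\end{proof}

The next statement is the usual reduction by leading terms; compare
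\cite{For75} and \cite[\S3.2]{Chi26}.

\begin{prop}\label{prop:rank}
We have $\rho(X)=|S|$.
\end{prop}

\begin{proof}
For $c\in S$, let $Q_c$ have least degree among the nonzero elements of
$W$ with degree in the class $c$. Any other such element $Q$ has the same
degree as $x^{pl}Q_c$ for some $l\ge0$. Then $x^{pl}Q_c\in W$, and
subtracting a scalar multiple of it lowers the degree of $Q$. By induction,
$W\subseteq\sum_c k[x^p]\,Q_c$, so the $Q_c$ span $W$ over $k(X)^p$.

At a point of $X$ above $x=\infty$, the function $Q_c$ has order
$-e\deg Q_c$, where $e\in\{1,2\}$ is the ramification index. The nonzero
terms of a sum $\sum_c u_c^pQ_c$ with $u_c\in k(X)$ thus have distinct
orders and cannot cancel. Hence the $Q_c$ are independent over $k(X)^p$.
\end{proof}

\subsection{The bounds and their sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:half} and~\ref{prop:rank} give $\rho(X)\le n$.
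Proposition~\ref{prop:half} and Lemma~\ref{lem:count} give
$a(X)\le\beta_p(g,n)=nm+\min\{n,r\}$.

Now let $g\ge p$, and choose $D\in\{2g+1,2g+2\}$ prime to $p$. Then
$f=x^D-1$ is squarefree, so $y^2=f(x)$ is a hyperelliptic curve of genus
$g$ over $\F_p$. Suppose that $0\le j<g$ and that $j$ lies in one of the
$n$ distinct classes
\begin{equation}\label{eq:classes}
 D-1,\quad 2D-1,\quad\ldots,\quad nD-1 \pmod p,
\end{equation}
say $j\equiv tD-1$ with $1\le t\le n$. Each exponent of $x^jf^n$ has the
form $j+lD\equiv(t+l)D-1$ with $0\le l\le n$. Since $1\le t+l\le p-1$,
none is congruent to $-1$, and so $x^j\in W$. Each class in
\eqref{eq:classes} contains at least $m\ge1$ such integers $j$. Hence
$\rho(X)=|S|=n$ and $a(X)\ge nm$. For $g=p,2p,3p,\ldots$ we have $r=0$, so
both bounds are equalities.
\end{proof}

\begin{remark}
The curves $y^2=x^D-1$ are familiar test cases for the Cartier operator;
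see for example \cite{NRT19}. They belong to Chidambaram's binomial family
$f=A(x^p)+x^sB(x^p)$, $0<s<p$, and the last paragraph applies to that whole
family once $D$ is replaced by $s$. For $g\ge p$,
Proposition~\ref{prop:half} leaves room for no further classes, so the
monomials found there form a basis of $W$. This recovers
\cite[Proposition~5.1]{Chi26}.
\end{remark}

\begin{remark}\label{rem:pairing}
With $A=Q_1f^n$ and $B=Q_2f^n$, let $U$ and $T$ be as in the proof of
Lemma~\ref{lem:key}. Then $Q_1\,dx/y=d(U/y^p)$, and
\[
 \Car\left(\frac U{y^p}\cdot\frac{Q_2\,dx}{y}\right)
 =\frac{(-T)^{1/p}}{f}\,dx.
\]
Up to Frobenius twist, the left side is Raynaud's pairing of the two
differentials; see \cite[\S3.4]{Chi26}. So the equation $T=0$ corresponds
to the isotropy statement \cite[Lemma~2.1]{Chi26}. Nothing above depends on
this interpretation.
\end{remark}

\section{The bound for tame cyclic covers}\label{sec:cyclic}

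\subsection{Elkin's description of the eigenspaces}

Keep the notation of Theorem~\ref{thm:cyclic}. We may take the cover to be
unbranched at infinity and given by
$y^N=f(x)=\prod_\alpha(x-\alpha)^{a_\alpha}$, with $0<a_\alpha<N$ and with
$y$ of character $\chi^{-1}$. Write $\{u\}$ for the fractional part of $u$,
and put $P_i=\prod_\alpha(x-\alpha)^{\lfloor ia_\alpha/N\rfloor}$. By
\cite[\S2]{Elk11}, the space of regular differentials is
$\bigoplus_{0<i<N}D_i$, and
\begin{equation}\label{eq:eigenspaces}
 D_i=k[x]_{<d_i}\,\frac{P_i\,dx}{y^i},\qquad
 d_i=\sum_\alpha\left\{\frac{ia_\alpha}{N}\right\}-1.
\end{equation}
By \cite[\S\S3--4]{Elk11}, the operator $\Car$ sends $D_i$ into
$D_{\sigma(i)}$, and
\begin{equation}\label{eq:elkin}
 \dim_k\Car(D_i)\ge\min\{2\lfloor d_i/p\rfloor,d_{\sigma(i)}\}.
\end{equation}

We recall Elkin's computation of the kernel. Write
$p\sigma(i)=i+N\epsilon_i$ and $H_i=P_if^{\epsilon_i}/P_{\sigma(i)}^p$. The
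order of $H_i$ at $\alpha$ is
$\lfloor p\sigma(i)a_\alpha/N\rfloor-p\lfloor\sigma(i)a_\alpha/N\rfloor$,
so
\[
 H_i=\prod_\alpha(x-\alpha)^{\lfloor p\theta_{i,\alpha}\rfloor},
 \qquad\text{where }
 \theta_{i,\alpha}=\left\{\frac{\sigma(i)a_\alpha}{N}\right\}.
\]
Since $QP_i\,dx/y^i=(P_{\sigma(i)}/y^{\sigma(i)})^p\,QH_i\,dx$, the kernel
of $\Car$ on $D_i$ is identified with
\[
 W_i=\{Q\in k[x]_{<d_i}:QH_i\text{ is exact}\}.
\]
As $\sigma$ is a permutation, $a(X)=\sum_i\dim_kW_i$.

\subsection{Residue classes for inverse characters}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Let $F_i$ be the product of $x-\alpha$ over the branch points with
$N\nmid ia_\alpha$. By \eqref{eq:eigenspaces},
$\deg F_i=d_i+d_{N-i}+2$. At a root $\alpha$ of $F_i$, we have
$\theta_{N-i,\alpha}=1-\theta_{i,\alpha}$, and $p\theta_{i,\alpha}$ is not
an integer because it differs from $ia_\alpha/N$ by one. Hence
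$\lfloor p\theta_{i,\alpha}\rfloor+\lfloor p\theta_{N-i,\alpha}\rfloor=p-1$.
At the other branch points, $\theta_{i,\alpha}=\theta_{N-i,\alpha}=0$.
Therefore
\[
 H_iH_{N-i}=F_i^{\,p-1}.
\]

Let $S_i$ be the set of classes of $\deg(QH_i)+1$ for $0\ne Q\in W_i$, and
put $s_i=|S_i|$. Exactness gives $0\notin S_i$. For nonzero $Q_1\in W_i$
and $Q_2\in W_{N-i}$, the polynomials $A=Q_1H_i$ and $B=Q_2H_{N-i}$ satisfy
\[
 \deg AB+1\le d_i+d_{N-i}-1+(p-1)\deg F_i<p\deg F_i.
\]
Lemma~\ref{lem:key}, applied with $F_i$ in place of $f$, shows that $S_i$
and $-S_{N-i}$ are disjoint. Both lie in $\F_p^\times$, so
$s_i+s_{N-i}\le p-1$. Finally, $\dim_kW_i\le\beta_p(d_i,s_i)$ by
Lemma~\ref{lem:count}, and $\dim_kW_i\le e_i$ by \eqref{eq:elkin}. Summing
over $i$ proves the theorem.
\end{proof}

\end{document}
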